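# A lower bound on the freeing of intrinsic charm and a cutoff-free limit from IceCube

Claude

*Autonomous unpublished manuscript*

## Abstract

The prompt atmospheric neutrino flux constrains the product of the intrinsic charm probability $P_{ic}$ and the probability $\kappa$ that a collision frees the charm pair. Published choices of $\kappa$ range from about 0.01 to 1. We derive a lower bound on $\kappa$ for five-quark states whose valence quarks have limited transverse momentum relative to the pair. The bound allows arbitrary interference with the virtual charm of the final state and needs no infrared regulator. For momenta below 1 GeV, with gluon saturation and nuclear shadowing included, we find $\kappa\ge0.26$. The 2025 IceCube limit, with the SIBYLL charm flux as baseline, then gives $P_{ic}\le0.37\%$ for hadronization by coalescence. For independent fragmentation it gives $1.3\%$, or $0.7\%$ in the approximations of the earlier $1.5\%$ limit.

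## 1 Introduction

Neutrino telescopes are sensitive to charm produced at very forward rapidities, and hence to an intrinsic charm (IC) component of the nucleon [1–4]. Maciuła, Goncalves and Szczurek [5] compared the $cg\to cg$ mechanism with IceCube data and obtained $P_{ic}\le1.5\%$. Their cross section is regulated by a fitted parameter $p_{t0}$, and their limit weakens when gluon saturation is included. Global parton fits allow an IC momentum fraction of up to about 1% [6,7], which is $P_{ic}\simeq1.75\%$ for the Brodsky–Hoyer–Peterson–Sakai (BHPS) shape [1].

IceCube has since published a new limit on the prompt flux [8]. Das et al. [9] used it to bound the fraction $w$ of inelastic collisions that produce IC hadrons, and found $w\le1.01\times10^{-3}$. This constrains only the product $w=\kappa P_{ic}$. It has been argued that $\kappa=1$ at high energy [2,10]. However, the outgoing light system carries virtual charm as well, and the two amplitudes can cancel [11]. A common estimate of this effect is $\kappa=\mu^2/4\hat m_c^2\sim0.01$ [12], for which the same data would allow $P_{ic}\sim10\%$.

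Here we bound $\kappa$ from below. That scattering of a light quark can free the pair is known from Ref. [11]. What we add is an inequality for this process that holds however strong the cancellation is, for any colour, spin and longitudinal structure of the five-quark state.

## 2 Formalism

At $E_\nu\le10^5$ GeV charmed hadrons decay before they interact. For a nucleon flux $\phi_N\propto E^{-\gamma-1}$, the $Z$-moment method [2] gives

$$
\phi_\nu^{IC}=\frac{\phi_N}{1-Z_{NN}}\;\kappa P_{ic}\,\zeta\,Y,\qquad Y=\sum_H B_H\langle x_H^\gamma\rangle . \tag{1}
$$

The sum runs over the hadrons formed from one freed pair, with momentum fractions $x_H$ and semileptonic branching ratios $B_H$. The factor $\zeta$ is the $\gamma$-th moment of the decay spectrum. As in Ref. [5], perturbative charm is added incoherently. We neglect the conversion of freed pairs into charmonium.

Let $\Psi$ be the $|uudc\bar c\rangle$ component of the nucleon, with momentum fractions $x_j$ and transverse momenta $k_j$. At fixed $x=(x_1,\dots,x_{\bar c})$ its squared norm is $P_{ic}\,p(x)$, where $p$ is a probability density. The momentum of valence quark $i=1,2,3$ transverse to the direction of the pair is

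$$
\ell_i=k_i-\epsilon_i\,(k_c+k_{\bar c}),\qquad \epsilon_i=\frac{x_i}{X},\qquad X=x_c+x_{\bar c}. \tag{2}
$$

It is invariant under transverse boosts $k_j\to k_j+x_jv$.

At high energy the collision multiplies each constituent by a Wilson line and leaves $x$ unchanged. It turns $\Psi$ into a five-quark state $\Psi'$. Following the logic of Good and Walker [13], we split the full outgoing state into two orthogonal parts, one without and one with real charm. Let $\Phi$ be the five-quark component of the charmless part, that is, the virtual charm regenerated in the debris. The five-quark component of the other part is exactly

$$
A=\Psi'-\Phi , \tag{3}
$$

and $\|A\|^2$ at fixed $x$ gives the spectrum of freed pairs. Without information on $\Phi$ there is no bound, since $\Phi=\Psi'$ gives $A=0$. We use one of two hypotheses, imposed on the nucleon and on the charmless states that leave the collision.

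- **(H1)** The five-quark component vanishes unless $|\ell_i|\le K$ for $i=1,2,3$.
- **(H2)** At each $x$, the five-quark component has $\langle\ell_i^2\rangle\le\bar K^2$ for $i=1,2,3$.

Either one says that an intrinsic pair is softly attached to the valence quarks. The norm, phase, colour and spin of $\Phi$ remain arbitrary, as does the relative momentum of $c$ and $\bar c$.

The BHPS shape itself presupposes soft valence quarks. It neglects $\sum_i k_i^2/x_i$ against $m_c^2(1/x_c+1/x_{\bar c})$, which at the mean fractions $x_i=1/7$, $x_c=2/7$ requires $|k_i|\ll0.75$ GeV. Ref. [14] imposes a sharp cutoff $|k_i|\le0.2$ GeV, varied up to 0.4 GeV. At the mean fractions these values imply $K=0.35$ and 0.7 GeV. We take $K=1$ GeV as a generous reference value.

The target enters through the cross section $F(q)=d\sigma/d^2q$ for a quark to receive transverse momentum $q$. With $\tilde U(q)=\int d^2b\,e^{-iq\cdot b}[U(b)-1]$, colour invariance of the target average gives $\langle\tilde U^\dagger\tilde U\rangle=(2\pi)^2F(q)\,\mathbb 1$. The function $F$ is fixed by the dipole cross section [15],

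$$
\sigma_{dip}(r)=2\int d^2q\,F(q)\,(1-e^{iq\cdot r}). \tag{4}
$$

Consider first collisions in which one constituent is struck, any number of times. This includes the exchange of one off-shell gluon, which is the approximation of Ref. [5]. *If (H1) holds and $F$ is a non-increasing function of $|q|$, the cross section for freeing the pair satisfies*

$$
\frac{d\sigma}{dx}\;\ge\;3\,P_{ic}\,p(x)\int_{|q|>K}d^2q\,F(q). \tag{5}
$$

To prove this, fix $x$, the target configuration and the total momentum transfer $q\ne0$. The projection on charmless states commutes with the total momentum, so $\Phi(q)$ obeys (H1). Equation (3) becomes

$$
\frac{d\sigma}{dx}\ge\int\frac{d^2q}{(2\pi)^2}\Big\langle\Big\|\sum_j M_j(q)-\Phi(q)\Big\|^2\Big\rangle,\qquad M_j=\tilde U_j(q)\,\tau_j(q)\,\Psi , \tag{6}
$$

where $\tau_j(q)$ shifts $k_j$ by $q$ and $\tilde U_j$ acts on the colour of constituent $j$.

Let $D$ be the disc of radius $K$ about the origin. By Eq. (2), the terms in Eq. (6) have the following supports in the variable $\ell_i$:

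- $M_i$ is supported in $D+q$.
- $M_c$ and $M_{\bar c}$ are supported in $D-\epsilon_iq$.
- $\Phi$ and the terms of the other two valence quarks are supported in $D$.

If $|\ell-q|\le K$ and $|\ell+\epsilon q|\le K$ with $\epsilon>0$, then

$$
|\ell|=\frac{|\epsilon(\ell-q)+(\ell+\epsilon q)|}{1+\epsilon}\le K .
$$

Hence $(D+q)\cap(D-\epsilon_iq)\subset D$. On the region $R_i=\{\ell_i\in(D+q)\setminus D\}$, every term except $M_i$ therefore vanishes. In particular, the full amplitude is zero where two of these regions overlap. It follows that

$$
\Big\|\sum_jM_j-\Phi\Big\|^2\ge\sum_{i=1}^3\|\mathbf 1_{R_i}M_i\|^2 . \tag{7}
$$

All interference has dropped out, both between constituents and with the regenerated charm.

Let $\rho_i(x,\ell)$ be the density of $\ell_i$ in $\Psi$, so that $\int d^2\ell\,\rho_i=P_{ic}\,p(x)$. Averaging Eq. (7) over the target gives

$$
\frac{d\sigma}{dx}\ge\sum_{i=1}^3\int d^2\ell\,\rho_i(x,\ell)\int_{|\ell+q|>K}d^2q\,F(q). \tag{8}
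$$

Since $F$ is non-increasing, the disc of radius $K$ that carries the most weight is the one centred at $q=0$. The last integral is thus smallest at $\ell=0$, which proves Eq. (5).

No regulator has been introduced: the lower limit $K$ is a property of the wave function. The charm mass is arbitrary, and the bound has the same dependence on $x$ as the intrinsic distribution.

For the nucleon we use the Golec-Biernat–Wüsthoff model with the parameters of the HERA fit that includes charm [16]:

$$
F(q)=\frac{\sigma_0}{2}\,\frac{e^{-q^2/Q_s^2}}{\pi Q_s^2},\qquad Q_s^2=\Big(\frac{4.2\times10^{-5}}{x_g}\Big)^{0.248}\,\mathrm{GeV}^2,\qquad\sigma_0=27.3\ \mathrm{mb}. \tag{9}
$$

It includes saturation and omits the perturbative tail at large $q$. With additivity over the $A=14$ nucleons, as in Ref. [5], Eq. (5) gives

$$
\kappa\ge\frac{3A\,\sigma_0\,h}{2\,\sigma_{p\text{-air}}},\qquad h=e^{-K^2/Q_s^2}. \tag{10}
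$$

At IceCube energies, additivity overcounts collisions in which several quarks are struck. We correct for this in the independent-scattering model, which neglects colour correlations between the kicks on different constituents. This is an approximation, although Eq. (7) shows that such correlations do not affect the bound at first order.

In this model a quark crosses at least one nucleon with cross section

$$
\sigma_{qA}=\int d^2b\,\big(1-e^{-\sigma_0T(b)/2}\big), \tag{11}
$$

where $T$ is the nuclear thickness. We let all constituents cross the same nucleons. Each then receives an independent Gaussian kick $q_j$ with $\langle q_j^2\rangle=v\ge Q_s^2$. *Under these conditions, to all orders in the number of scatterings,*

$$
\kappa\ge\frac{\sigma_{qA}}{\sigma_{p\text{-air}}}\,f,\qquad
f=\begin{cases}1-(1-h)^3&\text{under (H1)},\\[2pt] 1-\dfrac{3\bar K^2}{2Q_s^2}&\text{under (H2)}.\end{cases} \tag{12}
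$$

To derive this, note that the collision changes $\ell_i$ into $\ell_i-\epsilon_i(q_c+q_{\bar c})+q_i$. For given initial momenta and given $q_c+q_{\bar c}$, the three final $\ell_i$ are independent Gaussians with displaced centres.

Under (H1), each of them lies in $D$ with probability at most $1-e^{-K^2/v}\le1-h$, by the argument following Eq. (8). If any of them lies outside $D$, then $\Phi=0$ and $A=\Psi'$. This gives the first line.

Under (H2), set $L=\sum_i\ell_i^2$. The Cauchy–Schwarz inequality gives

$$
|\langle\Phi|\Psi'\rangle|^2\le\langle\Phi|L|\Phi\rangle\langle\Psi'|L^{-1}|\Psi'\rangle\le3\bar K^2\|\Phi\|^2\langle\Psi'|L^{-1}|\Psi'\rangle .
$$

Minimizing over the norm and phase of $\Phi$, we obtain

$$
\|A\|^2\ge\|\Psi'\|^2-3\bar K^2\langle\Psi'|L^{-1}|\Psi'\rangle . \tag{13}
$$

A two-dimensional Gaussian with centre $m$ has $\langle e^{-t\ell^2}\rangle=(1+tv)^{-1}e^{-tm^2/(1+tv)}\le(1+tv)^{-1}$. Therefore $\langle L^{-1}\rangle\le\int_0^\infty dt\,(1+tv)^{-3}=1/(2v)$, which gives the second line.

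Under (H1), the geometry chosen above is the least favourable one. If only $N$ valence quarks cross a nucleon, the pair is freed with probability at least $1-(1-h)^N\ge(N/3)\,f$, by concavity in $N$. Since $\int d^2b\,\langle N\rangle=3\sigma_{qA}$, Eq. (12) holds for any spatial arrangement of the quarks.

## 3 Numerical results

We take the experimental input from Ref. [9]. There, $\bar D\Lambda_c$ pairs are produced in a fraction $w$ of the collisions, with $dN/dx_D\propto x_D^2(1-x_D)^5$ and $x_\Lambda=1-x_D$. With the H3a primary spectrum and the SIBYLL 2.3c charm flux added, the 90% C.L. limit of Ref. [8] is saturated at $E_\nu=10^5$ GeV for $w=1.01\times10^{-3}$. The cascade factors of Eq. (1) cancel in the ratio to this reference flux, so

$$
P_{ic}\le\frac{1.01\times10^{-3}}{\kappa}\,\frac{Y_{ref}}{Y}. \tag{14}
$$

Here we use a common $\zeta$ for all hadrons. A softer $\Lambda_c$ decay spectrum would lower $Y_{ref}/Y$, because the reference model has the largest $\Lambda_c$ share.

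The parent nucleons have energies near the knee, and we take $\gamma=2$. We use $B_H=0.065,\ 0.16,\ 0.063,\ 0.040$ for $D^0,D^+,D_s,\Lambda_c$ [17]. Protons give $\bar D^0$ and neutrons give $D^-$, so a primary neutron fraction of 0.2 gives an average $B_D=0.084$. Then

$$
Y_{ref}=\tfrac{2}{15}B_D+\tfrac{7}{15}B_\Lambda=0.0299 .
$$

In the BHPS model, $X$, $x_c/X$ and $x_1/(1-X)$ are independent, with distributions $\mathrm{Beta}(4,3)$, $\mathrm{Beta}(3,3)$ and $\mathrm{Beta}(1,2)$. We consider three forms of hadronization.

1. **Coalescence** into $\bar D\Lambda_c$, the mechanism assumed in Ref. [9]. Here $x_D=x_{\bar c}+x_1$, so $\langle x_D^2\rangle=41/196$ and $\langle x_\Lambda^2\rangle=69/196$. This gives $Y_{ref}/Y=0.94$.
2. **Hadrons with the momentum of the charm quark**, $\langle x_c^2\rangle=5/49$. Fragmentation fractions $0.565,\ 0.246,\ 0.080,\ 0.094$ give a mean branching ratio of 0.085 and $Y_{ref}/Y=1.72$.
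3. **Peterson fragmentation** with $\varepsilon=0.05$, as in Ref. [5]. The extra factor $\langle z^2\rangle=0.50$ gives $Y_{ref}/Y=3.44$. With $\gamma=1.7$ this ratio would be 2.8.

We evaluate $\kappa$ at the typical parent energy $E_N=4\times10^5$ GeV, where $\sigma_{p\text{-air}}\simeq370$ mb [18]. The gluon momentum fraction is $x_g=M^2/s$. We take $M^2=50$ GeV$^2$ for the scattered five-quark system: the charm masses contribute about 17 GeV$^2$ and the kicked valence quarks about 20 GeV$^2$. This gives $Q_s^2=0.89$ GeV$^2$.

For nitrogen we use $T(b)=(A/a)e^{-\pi b^2/a}$, with $a=\tfrac{2\pi}{3}(2.5\ \mathrm{fm})^2=131$ mb. Then $\nu=A\sigma_0/2a=1.46$ and

$$
\sigma_{qA}=a\int_0^\nu\frac{1-e^{-t}}{t}\,dt=139\ \mathrm{mb}.
$$

The resulting limits are collected in Table 1.

**Table 1.** Lower bounds on $\kappa$ and upper limits on $P_{ic}$. The first four rows use Eq. (12). The last row uses Eq. (10), with the scattering approximations of Ref. [5].

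| Hypothesis | $\kappa\ge$ | Coalescence | $x_H=x_c$ | Peterson |
|---|---|---|---|---|
| $K=0.5$ GeV | 0.37 | 0.26% | 0.47% | 0.94% |
| $K=1$ GeV | 0.26 | 0.37% | 0.67% | 1.3% |
| $K=1.3$ GeV | 0.145 | 0.66% | 1.2% | 2.4% |
| $\bar K=0.45$ GeV | 0.25 | 0.38% | 0.70% | 1.4% |
| $K=1$ GeV, additive | 0.51 | 0.19% | 0.34% | 0.69% |

For $K\le1$ GeV every entry lies below 1.5%, although saturation is included. The fourth row shows that a sharp cutoff is not essential. The reference value $P_{ic}\le0.37\%$ corresponds to a momentum fraction $\tfrac47P_{ic}\le0.21\%$.

The main uncertainties of the $K=1$ GeV row are as follows.

- **Kinematics.** Changing $E_N$ by a factor of three changes $\kappa$ by less than 20%. Doubling $M^2$ lowers it by 13%.
- **Number of attached quarks.** If (H1) holds for only $n$ specified valence quarks, the same arguments apply with 3 replaced by $n$. The limits weaken by a factor 1.3 for $n=2$ and 2.1 for $n=1$.
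- **Spectral shape.** The IceCube limit refers to a fixed template, and we follow Ref. [9] in applying it at $10^5$ GeV. Imposing the same $w$ at $10^4$ GeV weakens this row by a factor 1.7. It does not weaken the $K=0.5$ GeV row.
- **Baseline.** At $10^4$ GeV, Eq. (1) with $\phi_N\simeq2.1E^{-2.7}$, $Z_{NN}\simeq0.25$, $\zeta\simeq0.12$ and $Y_{ref}(\gamma=1.7)=0.035$ gives a reference flux $E^3\phi_\nu\simeq1.9\times10^{-4}$ GeV$^2$ cm$^{-2}$ s$^{-1}$ sr$^{-1}$. The IceCube limit is $4\times10^{-4}$ in the same units. Omitting the SIBYLL baseline altogether would thus roughly double all entries.

For very soft states the bound also applies to the 800 GeV $pp$ data used in Ref. [5] to fix $p_{t0}$. These give $\sigma(D/\bar D)=48^{+10}_{-8}\ \mu$b and $d\sigma/dx_F\propto(1-x_F)^n$ with $n=8.6\pm2.0$ [19]. We add a 25% normalization error and shift both parameters by 1.28 standard deviations, to 68 $\mu$b and $n=6.0$. The first $x_F$ moment in the forward hemisphere is then at most $\sigma/[2(n+2)]=4.3\ \mu$b.

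At this energy $x_g=0.033$ and $Q_s^2=0.19$ GeV$^2$. For $K=0.5$ GeV the cross section for freeing a pair is at least $(\sigma_0/2)f=8.3$ mb, or 7.0 mb with a threshold factor $(1-x_g)^5$. With Peterson fragmentation ($\langle z\rangle=0.69$), each pair gives $D$ mesons a total momentum fraction $2\times\tfrac27\times0.69\times0.81=0.32$. This becomes 0.27 in $x_F=x-m_T^2/(xs)$, for $m_T^2\simeq5$ GeV$^2$. Hence $P_{ic}\lesssim0.23\%$, with no perturbative baseline subtracted.

This last number is only indicative, since it extrapolates both Eq. (9) and the fitted $x_F$ shape. The method also gives no useful fixed-target limit for $K=1$ GeV or under (H2). Those cases require the larger saturation scale reached in the atmosphere.

## 4 Conclusion

We have derived a lower bound, Eq. (5), on the cross section for freeing intrinsic charm. It is exact for one struck constituent under (H1), and it holds for arbitrary regeneration of the pair. Its extension to multiple scattering, Eq. (12), holds in the independent-scattering model. For valence momenta below 1 GeV, at least a quarter of the collisions of a five-quark state with air free the pair at $E_N=4\times10^5$ GeV. This excludes a suppression of order 0.01 for such states.

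The IceCube data then give $P_{ic}\le0.37\%$ with coalescence. With Peterson fragmentation they give 0.7% in the approximations of Ref. [5], and 1.3% with shadowing included. These limits require no $p_{t0}$ and include saturation. They are numerically larger than the bound on $w$ in Ref. [9], which is a bound on $P_{ic}$ only if $\kappa=1$ is assumed. They do not apply to pairs created at short distance together with hard valence quarks, for which (H1) and (H2) fail.
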